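\documentclass{article}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\newcommand{\Prob}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cond}{{\cal C}}
\newcommand{\En}{{\cal E}}
\title{The crossover exponent of the two-dimensional diluted XY model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the Berezinskii--Kosterlitz--Thouless temperature of the XY model on site percolation on the triangular lattice is $(p-1/2)^{4\zeta/3+o(1)}$ as $p$ decreases to $1/2$, where $\zeta$ is the resistance exponent of critical percolation. This confirms, for plane rotators, a prediction of Coniglio and of Harris and Lubensky. We also identify the thermal exponents at $p=1/2$.
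\end{abstract}

{\bf MSC class.:} 82B44, 82B27, 60K35

\section{Introduction}

This paper determines how fast the critical temperature of a planar magnet with continuous symmetry vanishes when the magnet is diluted down to the percolation threshold.

Keep each site of the triangular lattice independently with probability $p$, and put an XY (plane rotator) model at temperature $T$ on the remaining graph. Spin correlations decay exponentially above a temperature $T_c(p)$, the Berezinskii--Kosterlitz--Thouless (BKT) temperature. Physicists have long expected that $T_c(p)$ behaves like $(p-1/2)^\phi$ for a {\em crossover exponent} $\phi$. Coniglio \cite{Co} and Harris and Lubensky \cite{HL} predicted that for continuous spins $\phi$ is an electrical quantity: if a critical cluster of diameter $n$ has resistance about $n^\zeta$, then $\phi=\nu\zeta$, where $\nu$ is the correlation length exponent of percolation. Simulations \cite{Gr} give $\zeta\approx0.983$, and hence $\phi\approx1.31$.

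The rigorous background is as follows.

\begin{itemize}
\item
Fr\"ohlich and Spencer \cite{FS} established the BKT phase without dilution. The work closest to ours is that of Dario and Garban \cite{DG}, who showed that this phase survives on every supercritical percolation cluster of $\Z^2$. For diluted Ising and Potts models, the phase boundary near the threshold was found in \cite{ACCN} by comparison with Bernoulli percolation. Resistances play no role there.
\item
Kesten \cite{K} showed that arm probabilities are stable below the correlation length. Smirnov and Werner \cite{SW} obtained the four-arm exponent $5/4$ on the triangular lattice, and with it $\nu=4/3$.
\item
In a recent preprint, \DJ{}ankovi\'c, Markering, Miller and Yuan \cite{DMMY} constructed the scaling limit of the resistance metric on critical clusters of the triangular lattice, and proved that $\zeta$ exists.
\end{itemize}

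Taking these results as inputs, we prove that $\phi$ exists and equals $4\zeta/3$. There are two things to do. The first is to carry the resistance estimates from $p=1/2$ to $p>1/2$. The second is to control vortices on a cluster that has holes of all sizes. Deleting the cycles and keeping only paths would replace the resistance by the graph distance, which is expected to have a larger exponent. We show instead that on any planar graph, a bound on the resistance diameter alone makes vortices unlikely, and that the whole graph can then be compared with a single strong bond.

\section{The crossover exponent}

We write $|x-y|$ for the graph distance in the triangular lattice, $B(x,r)$ for the closed ball and $\partial B(x,r)$ for the sphere. A configuration $\omega$ is identified with the graph induced on its open sites, and $\Prob_p$ denotes site percolation.

On a finite graph, the XY model gives the angles $(\theta_x)$ a density proportional to $\exp(T^{-1}\sum_{xy}\cos(\theta_x-\theta_y))$. Its correlation function is $g(x,y)=\langle\cos(\theta_x-\theta_y)\rangle$. By Ginibre's inequality \cite{Gi}, $g$ is nonnegative and increases with each coupling constant. On an infinite graph, $g$ is the increasing limit over finite subgraphs. Define $g_\omega$ in this way, with $g_\omega(x,y)=0$ if $x$ or $y$ is closed, and set
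$$
G(x)=\E_p[g_\omega(0,x)],\qquad \chi=\sum_xG(x),\qquad \xi^2=\chi^{-1}\sum_x|x|^2G(x).
$$
Let $T_c(p)$ be the infimum of the temperatures at which $G$ decays exponentially.

Each open edge has unit resistance, and $R_H$ is the effective resistance in a graph $H$. It is a metric on each component, and its maximum is the {\em resistance diameter} of $H$. For facts about electrical networks we refer to \cite{LP}. The exponent $\zeta\in(0,2]$ is characterized by the following property.

\begin{itemize}
\item[(R)] For all $\epsilon>0$ and $K\ge1$, the following holds with $\Prob_{1/2}$-probability tending to $1$ as $n\to\infty$. In every open cluster $H\subset B(0,Kn)$ of diameter at least $n/K$, one has $R_H(y,y')\le n^{\zeta+\epsilon}$ for all $y,y'$, and $R_H(y,y')\ge n^{\zeta-\epsilon}$ whenever $|y-y'|\ge n/K$.
\end{itemize}

This is all that we use from \cite{DMMY}. It is a weak form of their theorem that macroscopic clusters, with resistances divided by a normalizing constant $n^{\zeta+o(1)}$, converge together with their embeddings to compact metric spaces mapped continuously into the plane.

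\begin{theorem}[The phase boundary]\label{main}
As $p\downarrow1/2$,
$$T_c(p)=(p-1/2)^{4\zeta/3+o(1)}.$$
The same holds for the infimum of the temperatures at which $\chi<\infty$.
\end{theorem}

\begin{theorem}[Thermal exponents at the threshold]\label{thermal}
For $p=1/2$, as $T\downarrow0$,
$$\xi=T^{-1/\zeta+o(1)}\qquad\mbox{and}\qquad\chi=T^{-43/(24\zeta)+o(1)}.$$
\end{theorem}

Besides (R), the Russo--Seymour--Welsh (RSW) bounds and the Harris and BK inequalities, we need three facts about percolation. The first two come from \cite{K,SW} (see also \cite{N}) and involve the characteristic length $L(p)=(p-1/2)^{-4/3+o(1)}$, with $L(1/2)=\infty$.

\begin{itemize}
\item[(P1)] Let $a>0$. Under any product measure with parameters in $[1/2,p]$, four arms of alternating colours cross an annulus of radii $1\le r<r'\le L(p)$ with probability at most $C_a(r')^a(r/r')^{5/4}$.
\item[(P2)] If $p>1/2$ and $N/L(p)\to\infty$, then with $\Prob_p$-probability tending to $1$, an open circuit in $B(0,3N)$ surrounds $B(0,2N)$.
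\item[(P3)] At $p=1/2$, the probability that $0$ and $x$ are connected is $|x|^{-5/24+o(1)}$, and so is the probability that they are connected inside $B(0,2|x|)$. This follows from \cite{LSW} and RSW.
\end{itemize}

From now on $\kappa=1/J$, where $J\ge100$ is a fixed integer with $2\kappa<\zeta$. The integer $n$ tends to infinity, and
\begin{equation}\label{window}
0\le p-1/2\le n^{-3/4-6\kappa}.
\end{equation}
In particular $n\le L(p)$ for large $n$. Constants $c,C$ may depend on $\kappa$ and on other fixed parameters, but not on $n$ or $p$.

\section{Resistances near the threshold}

For a real function $u$ on the sites, let $\En_\omega(u)$ be the sum of $(u(x)-u(y))^2$ over the edges of $\omega$. The conductance of an annulus is
$$
\Cond_\omega(x,r)=\min\{\En_\omega(u):\ u=1\mbox{ on }B(x,r),\ u=0\mbox{ outside }B(x,2r)\}.
$$
Minimizers will be taken with values in $[0,1]$. By extremal length, $\Cond_\omega(x,r)$ is also the minimum of $\sum_e\ell(e)^2$ over edge lengths $\ell\ge0$ that give length at least $1$ to every open path from $B(x,r)$ to the outside of $B(x,2r)$.

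\begin{theorem}[Near-critical resistances]\label{res}
Let $N=\lceil n^{1+9\kappa}\rceil$. There is $K=K(\kappa)$ such that, uniformly under (\ref{window}), with $\Prob_p$-probability tending to $1$:
\begin{itemize}
\item[(i)] $\Cond_\omega(0,n)\le n^{-\zeta+\kappa}$;
\item[(ii)] any two sites joined by an open path in $B(0,5N)$ belong to a connected open subgraph of $B(0,KN)$ of resistance diameter at most $n^{\zeta+37\kappa}$.
\end{itemize}
\end{theorem}

Let $\Lambda=B(0,n^2)$, and let $(U_z)$ be independent and uniform on $[0,1]$. Then $\omega_0=\{z:U_z\le1/2\}$ is a critical configuration. A {\em flip} is a site $z\in\Lambda$ with $1/2<U_z\le p$. Adding the flips to $\omega_0$ produces a configuration that has law $\Prob_p$ in $\Lambda$. Call $z$ {\em $d$-important} in $\omega$ if two different clusters of $(\omega\cap B(z,d))\setminus\{z\}$ join neighbours of $z$ to $\partial B(z,d)$. This forces four alternating arms from the neighbours of $z$ to distance $d$.

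Theorem \ref{res} will be deduced from two statements, whose proofs occupy the last two subsections.

\begin{itemize}
\item {\bf Regularity.} Fix $\epsilon>0$ and put $\lambda=n^\epsilon$. Outside an event whose probability is smaller than any power of $n$, the following hold for all $x\in B(0,n^3)$ and all integers $1\le r\le n^3$.
\begin{itemize}
\item[(a)] If $y,y'$ are connected in $\omega_0\cap B(x,r)$, their resistance in $\omega_0\cap B(x,5r)$ is at most $\lambda r^\zeta$.
\item[(b)] $\Cond_{\omega_0}(x,r)\le\lambda r^{-\zeta}$.
\item[(c)] At most $\lambda$ disjoint paths of $\omega_0$ join $B(x,r)$ to $\partial B(x,2r)$.
\end{itemize}
\item {\bf Generations.} There is $m=m(\kappa)\ge1$ such that, with probability tending to $1$, the flips can be given radii $d_z\in\{1,\dots,n\}$ and divided into $m$ generations with the following properties. Here $\omega_i$ is the union of $\omega_0$ and the first $i$ generations.
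\begin{itemize}
\item[(d)] Within a generation, the balls $B(z,d_z\log n)$ are disjoint.
\item[(e)] If $z$ is in generation $i$ and $d_z<n$, then $z$ is not $d_z$-important in $\omega_{i-1}$.
\end{itemize}
\end{itemize}

Sorting flips by their importance is also the basis of the stability results for crossings in \cite{GPS}. Here it matters that $m$ does not depend on $n$.

\subsection{Adding the flips}

We prove Theorem \ref{res}. Take $\epsilon=2^{-m-2}\kappa$ and assume (a)--(e). The argument is then deterministic.

\begin{lemma}\label{few}
If $y,y'$ are connected in $\omega_i\cap B(x,r)$, they are joined in $\omega_i\cap B(x,3^mr)$ by a simple path that contains at most $C(1+r/n)^2$ flips.
\end{lemma}

\begin{proof}
We treat the generations $j=i,\dots,1$ in turn. Suppose that we have a simple path in $B(x,\rho)$, where $\rho=3^{i-j}r$, and let $F$ be the set of its sites outside $\omega_j$. Keep a flip $z$ of generation $j$ on this path if $d_z=n$, or if $B(z,d_z)$ meets $F\cup\{y,y'\}$. By (d), at most $C(1+r/n)^2+|F|+2$ flips are kept.

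For any other flip $z$ of generation $j$ on the path, $d_z\le2\rho$ and both halves of the path leave $B(z,d_z)$. After $z$, and until they reach $\partial B(z,d_z)$, they lie in $\omega_{j-1}$. By (e), we can bypass $z$ inside $\omega_{j-1}\cap B(z,d_z)$. Do so for all these flips and erase loops. The new path lies in $B(x,3\rho)$ and has at most $2|F|+C(1+r/n)^2$ sites outside $\omega_{j-1}$.
\end{proof}

Combining the lemma with (a) and the triangle inequality, we get for $x\in\Lambda$ and $r\le3n$:
\begin{equation}\label{upper}
y,y'\mbox{ connected in }\omega_i\cap B(x,r)\quad\Longrightarrow\quad
R_{\omega_i\cap B(x,5\cdot3^mr)}(y,y')\le C\lambda r^\zeta.
\end{equation}

\paragraph{Proof of (i).}
Let $\lambda_i$ be the least number $\ge\lambda$ such that $\Cond_{\omega_i}(x,r)\le\lambda_ir^{-\zeta}$ whenever $r\le n$ and $B(x,2r)\subset\Lambda$. By (b), $\lambda_0=\lambda$. It suffices to show that
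\begin{equation}\label{step}
\lambda_i\le C\lambda\lambda_{i-1}^2,
\end{equation}
since then $\lambda_m\le C\lambda^{2^{m+1}}=Cn^{\kappa/2}$.

We first explain how to {\em repair} a function $u$ at a flip $z$ of generation $i$, when $d=d_z<n$ and $B(z,2d)\subset\Lambda$. Among the clusters of $\omega_{i-1}\cap B(z,d)$ adjacent to $z$, at most one reaches $\partial B(z,d)$. The others are entire clusters of $\omega_{i-1}$. If one reaches the sphere, let $\Gamma$ be the cluster of $\omega_{i-1}\cap B(z,3d)$ containing it, and let $u_*$ be the value of $u$ at a neighbour of $z$ in $\Gamma$. Otherwise put $\Gamma=\emptyset$ and $u_*=u(z)$. Let $f$ be a minimizer for $\Cond_{\omega_{i-1}}(z,d)$. Replace $u$ by
$$u_*+(1-f)(u-u_*)\quad\mbox{on }\Gamma,$$
and by $u_*$ at $z$ and on the other clusters adjacent to $z$.

The new function agrees with $u$ outside $B(z,2d)$, and has zero gradient on the edges of $\omega_i$ at $z$. On the edges of $\Gamma$, its gradient is at most $|\nabla u|+|\nabla f|\max_\Gamma|u-u_*|$. On the other edges of $\omega_{i-1}$ the gradient has not increased. By (\ref{upper}), $\max_\Gamma|u-u_*|^2$ is at most $C\lambda d^\zeta$ times the energy of $u$ in $\omega_{i-1}\cap B(z,d\log n)$. Also $\En_{\omega_{i-1}}(f)\le\lambda_{i-1}d^{-\zeta}$. By (d), any number of repairs in generation $i$ therefore multiply $\En_{\omega_{i-1}}(u)$ by at most $C\lambda\lambda_{i-1}$ in total.

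Now take $x,r$ as in the definition of $\lambda_i$. We may assume $r\ge100$, as the conductance is otherwise bounded. Let $s=\lfloor r/100\rfloor$ and $x'\in B(x,r)$. By (d), at most one flip of generation $i$ in $B(x',90s)$ has $d_z>s$. If there is such a flip in $B(x',30s)$, let $u$ be a minimizer for $\Cond_{\omega_{i-1}}(x',40s)$. If not, let $u$ be a minimizer for $\Cond_{\omega_{i-1}}(x',10s)$. Repair $u$ at all flips of generation $i$ in $B(x',90s)$ with $d_z\le s$.

At each remaining flip $z$ of this generation, $u$ is constant on $B(z,1)$, and the repairs do not touch that ball. So the repaired function has $\En_{\omega_i}$-energy at most $C\lambda\lambda_{i-1}^2s^{-\zeta}$. It vanishes outside $B(x',92s)\subset B(x,2r)$. It equals $1$ on $B(x',s)$, because a repair that meets this ball takes place inside $B(x',5s)$, where $u=1$. The maximum of boundedly many such functions is admissible for $\Cond_{\omega_i}(x,r)$, and the energy of a maximum is at most the sum of the energies. This proves (\ref{step}).

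\paragraph{Proof of (ii).}
Put $r=5\cdot3^mN+1$. By Lemma \ref{few}, the two sites are joined in $B(0,r-1)$ by a path with at most $Cn^{18\kappa}$ flips. By (c) and Menger's theorem, there is a set $F$ of at most $\lambda$ sites, disjoint from $B(0,r-1)$, that meets every path of $\omega_0$ from $B(0,r)$ to $\partial B(0,2r)$. Let $H$ be a component of $\omega_0\setminus F$ that meets $B(0,r-1)$, so that $H\subset B(0,2r)$. We claim that
\begin{equation}\label{trim}
\max R_H\le C\lambda^3r^\zeta\log r.
\end{equation}

For $y\in H$, let $s(y)=\lfloor\min({\rm dist}(y,F),r)/20\rfloor$. At most $C\lambda$ sites have $s(y)=0$. Treating each dyadic range of $s(y)$ separately, we can cover the other sites by $C\lambda\log r$ balls $B(y,s)$ with $s=s(y)\ge1$. For one such ball, consider the clusters of $\omega_0\cap B(y,2s)$ that meet $H\cap B(y,s)$. Each of them reaches $\partial B(y,2s)$ or is all of $H$, so there are at most $\lambda$ of them. Since $B(y,10s)$ avoids $F$, each has $R_H$-diameter at most $\lambda(2s)^\zeta$ by (a). These clusters contain all but $C\lambda$ edges of the connected graph $H$, and the triangle inequality gives (\ref{trim}).

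Add to our path all the components $H$ that it meets. The resulting graph lies in $B(0,2r)$, and its resistance diameter is at most $Cn^{18\kappa}\lambda^3N^\zeta\log n\le n^{\zeta+37\kappa}$. This proves Theorem \ref{res}.

\subsection{Regularity at the critical point}

Property (c) follows from RSW, the BK inequality and a union bound. For (a) and (b), we must improve the error probability in (R), which comes with no rate.

\paragraph{Upper bounds on resistances.}
Call a cluster of $\omega_0\cap B(x,r)$ {\em long} if its diameter is at least $r/4$. Consider families of sets of sites such that each long cluster is contained in a member of the family. Let $Y(x,r)$ be the least possible sum of the diameters of the members, measured with the resistance in $\omega_0\cap B(x,2r)$.

Fix $a>0$. We first check that
\begin{equation}\label{weak}
\pi(r):=\Prob[Y(0,r)>r^{\zeta+a}]\to0.
\end{equation}
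The number of long clusters is tight, by RSW and BK. Let $E$ be the event that one of them has diameter above $r^{\zeta+a/2}$ for the resistance in $\omega_0\cap B(0,2r)$. Given the sites in $B(0,r)$, this event is decreasing. By Harris' inequality and RSW, with probability at least $c\Prob[E]$ it occurs together with a closed circuit in $B(0,2r)$ around $B(0,r)$. In that case an entire cluster violates the upper bound in (R). Hence $\Prob[E]\to0$, which gives (\ref{weak}).

Next, let $M>8$ and $s=\lfloor r/M\rfloor\ge2$, and let $X$ be a maximal $(s/2)$-separated subset of $B(0,r)$. Every edge of a long cluster of $B(0,r)$ lies in a long cluster of some $B(x,s)$ with $x\in X$. Take the union of optimal families for these balls, and merge members that intersect. Merging does not increase the sum of the diameters, so
$$Y(0,r)\le\sum_{x\in X}Y(x,s).$$
There are at most $CM^2$ terms, and they split into a bounded number of independent families. Write $y_k(r)$ for the $L^k$ norm of $Y(0,r)$, with $k\ge2$. Rosenthal's inequality for nonnegative variables and the Cauchy--Schwarz inequality give
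$$
y_k(r)\le C_k\big(M^2\E Y(0,s)+M^{2/k}y_k(s)\big)
\le C_kM^2s^{\zeta+a}+C_k\big(M^2\pi(s)^{1/2}+M^{2/k}\big)y_k(s).
$$
For $k>2/\zeta$, choose $M$ with $C_kM^{2/k}\le M^\zeta/4$. By (\ref{weak}), the coefficient of $y_k(s)$ is at most $M^\zeta/2$ for large $s$. Induction yields $y_k(r)\le Cr^{\zeta+a}$.

Finally, suppose that a path in $\omega_0\cap B(x,r)$ joins $y$ to $y'\neq y$, and let $\rho\le2r$ be its maximal distance from $y$. It lies in a long cluster of $B(y,\rho)$, and $B(y,2\rho)\subset B(x,5r)$. So the resistance in (a) is at most $Y(y,\rho)$. Markov's inequality, with $a=\epsilon/6$ and $k$ arbitrarily large, proves (a).

\paragraph{Upper bounds on conductances.}
The next lemma will also be used for $p>1/2$.

\begin{lemma}\label{peierls}
There are absolute constants $\eta_0,c,C>0$ with the following property. If $\Prob_p[\Cond_\omega(0,s)\le b]\ge1-\eta_0$, then $\Prob_p[\Cond_\omega(0,r)\le Cb]\ge1-Ce^{-cr/s}$ for all $r\ge s$.
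\end{lemma}

\begin{proof}
We may assume that $q=\lfloor r/(12s)\rfloor\ge1$. Call a point $x$ of the sublattice of mesh $s$ good if $\Cond_\omega(x,s)\le b$, and let $\ell_x$ be optimal lengths for this annulus.

Consider a path from $y_1\in B(0,r)$, stopped when it leaves $B(0,2r)$. For $j=1,\dots,q$, let $x_j$ be a sublattice point within distance $s$ of $y_j$, and let $y_{j+1}$ be the site that follows the last visit to $B(x_j,10s)$. The points $x_j$ are more than $9s$ apart, consecutive ones are within $12s$, and the path crosses each of their annuli.

There are at most $Cq^2C^q$ such sequences. By independence, each has at least $q/2$ bad points with probability at most $2^q\eta_0^{q/2}$. For small $\eta_0$, with probability at least $1-Ce^{-cq}$ none of them does. Then $\ell=(2/q)\max_x\ell_x$, where $x$ runs over the good points in $B(0,3r)$, is admissible and satisfies $\sum\ell^2\le Cb$.
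\end{proof}

Let $p=1/2$ and fix $a>0$. Choose $K$ large. By RSW, BK and Menger's theorem, the following has probability close to $1$, uniformly in large $s$. All clusters meeting $B(0,2s)$ lie in $B(0,Ks)$, and there are sets $F_1\subset B(0,5s/4)$ and $F_2\subset B(0,2s)\setminus B(0,7s/4)$, of at most $K$ sites each, that both meet every open crossing of $B(0,2s)\setminus B(0,s)$.

By (R), with high probability all resistances between a site of $F_1$ and a site of $F_2$ exceed $s^{\zeta-a/2}$. Taking the maximum of the optimal lengths for these pairs gives $\Cond_\omega(0,s)\le K^2s^{-\zeta+a/2}$. Thus $\Prob_{1/2}[\Cond_\omega(0,s)\le s^{-\zeta+a}]\to1$. Lemma \ref{peierls}, with $a=\epsilon/20$ and $s=\lfloor r^{1-a}\rfloor$, now gives (b) for $r\ge n^{\epsilon/4}$. For smaller $r$, the trivial bound $\Cond_\omega(x,r)\le Cr$ is enough.

\subsection{Generations}

\paragraph{Counting important sites.}
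Let $r\le n$, and let $I$ be the number of $r$-important sites in a ball of radius $r$. Uniformly over product measures with parameters in $[1/2,p]$, for each fixed $k$,
\begin{equation}\label{moments}
\E[I^k]\le n^{o(1)}r^{3k/4}.
\end{equation}
To see this, take sites $z_1,\dots,z_k$ in the ball. List in increasing order $s_0,s_1,\dots$ the numbers $1$, $r$ and those pairwise distances that lie between them. Call $i$ a gap if $s_{i+1}\ge100s_i$. At a gap, being within distance $s_i$ is an equivalence relation, with $k_i\le k$ classes. Around one site of each class, draw the annulus of radii $2s_i$ and $s_{i+1}/3$. These annuli, for all gaps together, are disjoint. By (P1), the probability that all the sites are $r$-important is at most $n^{o(1)}\prod(s_i/s_{i+1})^{5k_i/4}$, the product being over the gaps.

On the other hand, prescribe the gaps, the classes and the dyadic orders of the $s_i$. This can be done in $n^{o(1)}$ ways. Placing the classes from the largest scale down shows that there are at most $C\prod(s_{i+1}/s_i)^{2k_i}$ corresponding tuples. Since $\prod(s_{i+1}/s_i)\le r$, we obtain (\ref{moments}).

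\paragraph{Sparseness.}
Starting from $\omega_0$, open each flip $z$ at time $U_z$. In this Markov process, closed sites of $\Lambda$ open at rate at most $3$. Let $d_z$ be the least $d\ge1$ such that $z$ is not $d$-important when it opens, or $n$ if that is smaller. Put $r_j=\lfloor n^{j\kappa}\rfloor$. The {\em class} of $z$ is the least $j\in\{1,\dots,J\}$ with $d_z\le r_j$. We claim that, with probability tending to $1$, for every $j$,
\begin{equation}\label{sparse}
\mbox{no ball $B(x,r_{j+1})$ with $x\in\Lambda$ contains more than $5J$ flips of class $j$.}
\end{equation}

Call a configuration tame if, for all $j\ge2$, each of these balls contains at most $n^{3/4+5\kappa}$ sites that are $r_{j-1}$-important. Such a ball is covered by $Cn^{4\kappa}$ balls of radius $r_{j-1}$. By (\ref{moments}), the probability of not being tame at a given time is smaller than any power of $n$. So the expected number of flips that occur from a configuration that is not tame tends to $0$.

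In a tame configuration, flips of class $j$ occur in a given ball at rate at most $3n^{3/4+5\kappa}$. This is also true for $j=1$, when the ball has only $Cn^{4\kappa}$ sites. By (\ref{window}), the number of these flips is dominated by a Poisson variable of mean $3n^{-\kappa}$, which exceeds $5J$ with probability at most $Cn^{-5}$. A union bound over the $Cn^4$ balls gives (\ref{sparse}).

\paragraph{Chains.}
We conclude with an argument in the style of G\'acs' treatment of sparse errors \cite{Ga}. A {\em chain} is a sequence of distinct flips in which consecutive balls $B(z,d_z\log n)$ intersect. On the event (\ref{sparse}), for large $n$, a chain of flips of class at most $j$ has fewer than $(5J+1)^j$ elements. This is clear for $j=0$. If it holds for $j-1$, a chain of $(5J+1)^j$ such flips contains at least $5J+1$ flips of class $j$. They all lie within distance $Cr_j\log n\le r_{j+1}$ of its first element, contradicting (\ref{sparse}).

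Let the generation of $z$ be the greatest length of a chain that ends at $z$ and along which the times $U$ increase. It is at most $m=(5J+1)^J$. If the balls of two flips intersect, the later flip has the strictly larger generation. This gives (d). It also shows that, for $z$ in generation $i$, the configuration in $B(z,d_z)$ just before $z$ opens agrees with $\omega_{i-1}$. This gives (e).

\section{Spin correlations}

We now turn the resistance estimates into estimates on the XY model.

\begin{theorem}[The two regimes]\label{regimes}
Assume (\ref{window}), with $n$ large enough.
\begin{itemize}
\item[(i)] If $T\ge n^{-\zeta+2\kappa}$, then $G(x)\le2\exp(-c|x|/n^{1+\kappa})$ for all $x$.
\item[(ii)] If $p>1/2$, if $n$ is the largest integer satisfying (\ref{window}), and if $T\le n^{-\zeta-40\kappa}$, then $\chi=\infty$.
\end{itemize}
\end{theorem}

Theorem \ref{main} follows by taking $n=\lfloor(p-1/2)^{-1/(3/4+6\kappa)}\rfloor$ and then letting $\kappa\to0$. By Ginibre's inequality, it is enough to prove each part at the extreme value of $T$.

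\subsection{High temperatures}

We use two classical inequalities for the XY model on a finite graph. The first is due to McBryan and Spencer \cite{MS}: for every real function $u$,
$$
g(x,y)\le\exp\Big(u(y)-u(x)+T^{-1}\sum_e(\cosh\nabla u(e)-1)\Big).
$$
Take $u$ to be $T$ times the voltage of the unit current from $x$ to $y$. Then $|\nabla u|\le T$, and for $T\le1$ we get $g(x,y)\le\exp(-TR(x,y)/3)$.

The second is due to Lieb and Rivasseau \cite{Li,Ri}. If $A$ is an induced subgraph that contains $x$ but not $x'$, and $S$ is the set of its vertices with a neighbour outside $A$, then
$$g(x,x')\le\sum_{y\in S}g_A(x,y)\,g(y,x').$$

Let $r=2\lceil n^{1+\kappa}\rceil+1$ and $B=B(0,r)$. By Theorem \ref{res}(i) and Lemma \ref{peierls}, with probability at least $1-Ce^{-cn^\kappa}$, every site $y\in\partial B$ is at resistance at least $cn^{\zeta-\kappa}$ from $0$. Hence $G(y)\le Ce^{-cn^\kappa}$. For $|x|>r+1$, apply the Lieb--Rivasseau inequality once from $0$ and once from $x$:
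$$
g_\omega(0,x)\le\sum_{|y|=r}g_{\omega\cap B}(0,y)\sum_{|y'|=r+1}g_{\omega\setminus B}(y',x).
$$
The two sums are independent. Therefore $G(x)\le\frac12\max_{|y'|=r+1}G(x-y')$ for large $n$, and iteration proves Theorem \ref{regimes}(i).

\subsection{Comparing bonds}

Consider now, on a finite graph, densities proportional to $\prod_{xy}W_{xy}(\theta_x-\theta_y)$. The weights $W(\theta)=\sum_kw(k)e^{ik\theta}$ are positive, smooth and even. The Villain weight of resistance $r>0$ is
$$V_r(\theta)=\sum_{k\in\Z}e^{-rk^2/2}e^{ik\theta},$$
and $V_\infty=1$ stands for a missing edge. Write $W\succeq W'$ if the kernel $(\varphi,\psi)\mapsto W(\varphi-\psi)W'(\varphi+\psi)$ is positive semidefinite. The next lemma is a variant of the inequalities of Ginibre \cite{Gi} and Wells (see \cite{BLP}).

\begin{lemma}\label{compare}
If $W_e\succeq W'_e$ for every edge $e$, the correlations satisfy $g\ge g'$. Moreover:
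\begin{itemize}
\item[(i)] $V_r\succeq V_{r'}$ for $r\le r'$, and $W\succeq V_\infty$ whenever $w\ge0$.
\item[(ii)] For each finite $r'$ there is $\eta(r')\in(0,1)$ such that $W\succeq V_{r'}$ whenever $w(k)=e^{-rk^2/2}\vartheta(k)$, with $r\le r'/2$ and $\sup_k|\vartheta(k)-1|\le\eta(r')$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the angles of the two models as $\theta=\varphi-\psi$ and $\theta'=\varphi+\psi$. This substitution preserves Haar measure. Up to a positive factor, $g(x,y)-g'(x,y)$ equals
$$
\int\!\!\int\sin(\varphi_x-\varphi_y)\sin(\psi_x-\psi_y)\prod_eW_e(\nabla\varphi-\nabla\psi)\,W'_e(\nabla\varphi+\nabla\psi)\,d\varphi\,d\psi.
$$
A product of positive semidefinite kernels is positive semidefinite, so the integral is nonnegative.

In the Fourier basis, the kernel has entries $w(k)w'(l)$ at the positions $(j,j')=(k+l,k-l)$, and zero entries where $j-j'$ is odd. For $W'=V_\infty$ this matrix is diagonal. For $W'=V_{r'}$ and $w(k)=e^{-rk^2/2}\vartheta(k)$, the entry is
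$$e^{-rj^2/4}\,\Big[e^{-sl^2/2}\vartheta(k)\Big]\,e^{-rj'^2/4},\qquad s=r'-r.$$
Suppose first that $\vartheta=1$. On each parity class, the bracket is then the all-ones matrix if $s=0$, and the Toeplitz matrix with symbol $V_s$ if $s>0$. This proves (i). The Toeplitz matrix is bounded below by $\min V_s>0$. A general $\vartheta$ changes it by a symmetric matrix with absolute row sums at most $V_s(0)\sup|\vartheta-1|$. So (ii) holds with $\eta(r')=\min_{s\in[r'/2,r']}\min V_s/V_s(0)$.
\end{proof}

\paragraph{The diluted Villain model.}
There is $r_0>0$ such that the Villain model on $\Z^2$, with weights $V_{r_0}$ and free boundary conditions, satisfies $\sum_vg(0,v)=\infty$ (\cite{FS}, see also \cite{AHPS}). Put $r_1=r_0/2$. For a set $\sigma$ of edges of $\Z^2$, let $g^\sigma$ be the correlation with weight $V_{r_1}$ on $\sigma$ and $V_\infty$ elsewhere. It is increasing in $\sigma$. We claim that there is $q<1$ such that, for Bernoulli bond percolation $\sigma$ with parameter $q$,
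\begin{equation}\label{dilute}
\sum_v\E\,g^\sigma(0,v)=\infty.
\end{equation}
The argument follows the method of \cite{DG}. Work in a finite box, and let $\eta=\eta(r_0)$ and $W=(1-\eta)V_{r_1}+\eta$. Then $W\succeq V_{r_0}$ by Lemma \ref{compare}(ii). The correlation with weights $W$ is the average of $g^\sigma$ under the law proportional to $(1-\eta)^{|\sigma|}\eta^{|\sigma^c|}Z_\sigma$, where $Z_\sigma$ is the partition function. Adding an edge multiplies $Z_\sigma$ by at most $V_{r_1}(0)$. This law is therefore dominated by Bernoulli percolation with $q/(1-q)=(1-\eta)V_{r_1}(0)/\eta$, and (\ref{dilute}) follows.

\paragraph{From XY to Villain weights.}
By a theorem of Hartman and Watson \cite{HW}, $e^{\cos\theta/T}$ is proportional to $\E V_\tau(\theta)$ for some random variable $\tau>0$. (Such mixtures are also used in \cite{AHPS}.) Put independent copies of $\tau$ on the edges of a finite graph. The Villain correlation $g^\tau$ decreases in each $\tau_e$, by Lemma \ref{compare}. So does the partition function $Z_\tau$, which is the sum of $\exp(-\sum\tau_ej_e^2/2)$ over divergence-free integer flows $j$. Harris' inequality gives, for the XY correlation,
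\begin{equation}\label{mix}
g=\E[Z_\tau g^\tau]/\E[Z_\tau]\ge\E\,g^\tau.
\end{equation}
For $t\le1$ and $\tau\ge t$ we have $V_\tau\le C/\sqrt t$. An angle with density $V_\tau/2\pi$ then satisfies $|\theta|\ge c\sqrt t$ with probability at least $1/2$. Comparing with the tail of the density proportional to $e^{\cos\theta/T}$, we find
\begin{equation}\label{tail}
\Prob[\tau\ge t]\le Ce^{-ct/T}\qquad(t,T\le1).
\end{equation}

\subsection{A planar network as a single bond}

\begin{lemma}\label{planar}
Let $H$ be a finite connected plane graph with $F$ bounded faces and Villain weights $V_{r_e}$. Suppose that the resistances $r_e$, and the resistance diameter of the network they define, are at most $\Delta\le1/2$. Integrate out all angles except those at two distinct vertices $a,b$. The resulting weight has Fourier coefficients proportional to $e^{-R_H(a,b)k^2/2}\vartheta(k)$, where for all $k$
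$$|\log\vartheta(k)|\le CFe^{-1/\Delta}.$$
\end{lemma}

\begin{proof}
The $k$-th coefficient is the sum of $\exp(-\sum r_ej_e^2/2)$ over integer flows $j$ of strength $k$ from $a$ to $b$. Decompose $j$ orthogonally as $k$ times the unit current plus a divergence-free flow. The latter is the dual gradient of a function $h$ on the faces that vanishes on the outer face. As $j$ varies, $h$ runs over a translate $v+\Z^F$, with $v=0$ when $k=0$. The coefficient is thus $e^{-R_H(a,b)k^2/2}\Theta(v)$, where
$$\Theta(v)=\sum_{h\in v+\Z^F}e^{-Q(h)/2}$$
and $Q$ is the energy in the dual network with conductances $r_e$. We show that $\Theta$ is almost constant.

{\em Step 1: the dual resistance $\rho$ between two distinct faces is at least $1/(9\Delta)$.} View the dual unit current between these faces as a one-form $\alpha$ on $H$. Then $\sum\alpha_e^2/r_e=\rho$. The sum of $\alpha$ is $\pm1$ around the two faces and $0$ around the others. So $\alpha$ is not a gradient, but modulo $1$ it is the gradient of a function $f$ with values in $(-1/2,1/2]$ and $f(a)=0$. The function $|f|$ has gradient at most $|\alpha|$, whence $f^2\le\Delta\rho$ everywhere. Also $\alpha_e^2\le r_e\rho\le\Delta\rho$. If $\Delta\rho<1/9$, the integers $\nabla f(e)-\alpha_e$ have modulus less than $1$. Then $\alpha=\nabla f$, a contradiction.

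{\em Step 2: elimination of the faces.} Let $S$ be a set of at least two faces, including the outer one. Minimizing $Q$ over the values outside $S$ gives the energy $Q_S$ of a network on $S$ with the same effective resistances $\rho_{st}$. Call its conductances $c_{st}$. Foster's identity $\sum_{\{s,t\}}c_{st}\rho_{st}=|S|-1$ and Step 1 give
$$\sum_{s\in S}c_s\le18\Delta(|S|-1),\qquad\mbox{where }c_s=\sum_{t\ne s}c_{st}.$$
Some bounded face $s\in S$ therefore has $c_s\le18\Delta$. Completing the square,
$$Q_S(h)=c_s\Big(h_s-\sum_{t\ne s}\frac{c_{st}}{c_s}h_t\Big)^2+Q_{S\setminus\{s\}}(h).$$
By Poisson summation, for all real $x$,
$$\sum_{j\in\Z}e^{-c_s(j+x)^2/2}=\sqrt{2\pi/c_s}\,\Big(1+2\sum_{l\ge1}e^{-2\pi^2l^2/c_s}\cos2\pi lx\Big),$$
and the last factor is within $4e^{-1/\Delta}$ of $1$. Start with $S$ equal to the set of all faces, sum over $h_s$, remove $s$, and repeat. After $F$ steps we find that $\Theta(v)$, divided by a constant independent of $v$, lies between $(1-4e^{-1/\Delta})^F$ and $(1+4e^{-1/\Delta})^F$.
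\end{proof}

Summing a lattice Gaussian one coordinate at a time is a familiar device (see \cite{GPV}). What Foster's identity supplies is an order in which every one-dimensional sum is almost flat.

\subsection{Low temperatures}

We prove Theorem \ref{regimes}(ii), with $T=n^{-\zeta-40\kappa}$. Here $L(p)=n^{1+8\kappa+o(1)}$, so (P2) applies to $N=\lceil n^{1+9\kappa}\rceil$.

\paragraph{The coarse lattice.}
Let $e_1,e_2$ be unit vectors generating the triangular lattice, and put $x_v=2N(v_1e_1+v_2e_2)$ for $v\in\Z^2$. If an open circuit in $B(x_v,3N)$ surrounds $B(x_v,2N)$, let $h_v$ be the first site $x_v+je_1$, $2N<j\le3N$, that lies on such a circuit. These sites are distinct.

The circuits of two neighbours $u,v$ intersect, since their interiors overlap and neither contains the other. So $h_u$ and $h_v$ are connected in $B(x_u,5N)$. Orient the edges of $\Z^2$ to the right and upwards. Call $e=(u,v)$ {\em good} if $h_u$ and $h_v$ exist and belong to a connected open subgraph $H_e\subset B(x_u,KN)$ of resistance diameter at most $n^{\zeta+37\kappa}$. Choose $H_e$ by a fixed local rule. By (P2) and Theorem \ref{res}(ii), an edge is good with probability tending to $1$.

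Form a graph $\widehat H$ from disjoint copies of the graphs $H_e$, for $e$ good, by gluing them only at their endpoints $h_u,h_v$, as prescribed by $\Z^2$. Each lattice edge has at most $M=M(\kappa)$ copies in $\widehat H$. Put the XY model at temperature $MT$ on $\widehat H$. Identifying the copies of each site amounts to adding infinitely strong couplings, and yields a model on $\omega$ with couplings at most $1/T$. By Ginibre's inequality, $g_\omega(h_0,h_v)$ is at least the corresponding correlation on $\widehat H$.

\paragraph{The effective bonds.}
Apply (\ref{mix}) to $\widehat H$. As usual, we do so on finite portions and pass to the limit. Let $t=n^{-\zeta-38\kappa}$, and let $\sigma$ be the set of good edges $e$ such that all the variables $\tau$ on the copy of $H_e$ are at most $t$. Since $t/(MT)=n^{2\kappa}/M$, (\ref{tail}) shows that the density of $\sigma$ tends to $1$. Its range of dependence does not depend on $n$. By \cite{LSS}, for large $n$ it dominates Bernoulli percolation with the parameter $q$ of (\ref{dilute}).

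Integrate out the interior angles of each $H_e$. For $e\in\sigma$, Lemma \ref{planar} applies with $\Delta=n^{-\kappa}$ and $F\le CN^2$. The effective resistance tends to $0$ and $\vartheta\to1$ uniformly. By Lemma \ref{compare}(ii), the effective weight is $\succeq V_{r_1}$ for large $n$. For $e\notin\sigma$, the effective weight has nonnegative Fourier coefficients, so it is $\succeq V_\infty$.

Consequently, for $v\ne0$,
$$\E\,g_\omega(h_0,h_v)\ge\E\,g^\sigma(0,v),$$
where the correlation on the left is read as $0$ if one of the sites does not exist. There are only $N$ possible positions for $h_0$, so the sum over $v$ of the left side is at most $N\chi$. By (\ref{dilute}), $\chi=\infty$. This completes the proof of Theorems \ref{regimes} and \ref{main}.

\subsection{At the percolation threshold}

It remains to prove Theorem \ref{thermal}. For $p=1/2$, condition (\ref{window}) holds for every $n$. Spins in different clusters are uncorrelated, so $G(x)\le|x|^{-5/24+o(1)}$ by (P3). By Theorem \ref{regimes}(i) with $n=\lceil T^{-1/(\zeta-2\kappa)}\rceil$, the sites with $|x|\ge n^{1+2\kappa}$ contribute $o(1)$ to $\sum_x(1+|x|^2)G(x)$.

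For the converse, take $n=\lfloor T^{-1/(\zeta+3\kappa)}\rfloor$ and $|x|\le n$. Suppose that (a)--(c) hold with $\epsilon=\kappa/8$, and that $0$ and $x$ are connected in $B(0,2n)$. The proof of (\ref{trim}), with $r=2n+1$, places them in a connected open graph $H\subset B(0,2r)$ of resistance diameter at most $n^{\zeta+\kappa}$. Apply (\ref{mix}) to $H$, then (\ref{tail}) with $t=n^{-\zeta-2\kappa}$, and Lemma \ref{planar} with $\Delta=n^{-\kappa}$. The Villain correlation is the ratio of the Fourier coefficients at $k=1$ and $k=0$, so $g_\omega(0,x)\ge1/2$ for large $n$. By (P3), $G(x)\ge n^{-5/24+o(1)}$ for $n/2\le|x|\le n$.

Letting $\kappa\to0$ in both bounds gives
$$\sum_xG(x)=T^{-(2-5/24)/\zeta+o(1)},\qquad\sum_x|x|^2G(x)=T^{-(4-5/24)/\zeta+o(1)},$$
which is Theorem \ref{thermal}.

\section{Open questions}

\begin{enumerate}
\item
Is $T_c(p)$ comparable, up to constants, to the inverse of the typical resistance at scale $L(p)$? Lemma \ref{planar} loses a logarithm, and Theorem \ref{res} loses more.
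\item
Coniglio's prediction also covers spins with three or more components, for which Theorem \ref{thermal} should hold with the same exponents. Our lower bounds use Ginibre's inequality and the abelian structure of the circle.
\item
In three dimensions, the relation $\phi=\nu\zeta$ should govern the onset of long-range order. A first step would be a version of Lemma \ref{planar} for graphs that are not planar.
\item
The value of $\zeta$, and hence of $\phi$, is known only numerically.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ACCN} M. Aizenman, J.T. Chayes, L. Chayes, C.M. Newman, The phase boundary in dilute and random Ising and Potts ferromagnets, J. Phys. A 20 (1987).
\bibitem{AHPS} M. Aizenman, M. Harel, R. Peled, J. Shapiro, Depinning in integer-restricted Gaussian fields and BKT phases of two-component spin models, arXiv:2110.09498.
\bibitem{BLP} J. Bricmont, J.L. Lebowitz, C.-E. Pfister, Periodic Gibbs states of ferromagnetic spin systems, J. Stat. Phys. 24 (1981).
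\bibitem{Co} A. Coniglio, Thermal phase transition of the dilute $s$-state Potts and $n$-vector models at the percolation threshold, Phys. Rev. Lett. 46 (1981).
\bibitem{DMMY} I. \DJ{}ankovi\'c, M. Markering, J. Miller, Y. Yuan, The scaling limit of random walk and the intrinsic metric on planar critical percolation, preprint (2026).
\bibitem{DG} P. Dario, C. Garban, Phase transitions for the XY model in non-uniformly elliptic and Poisson--Voronoi environments, arXiv:2311.16546.
\bibitem{FS} J. Fr\"ohlich, T. Spencer, The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas, Comm. Math. Phys. 81 (1981).
\bibitem{Ga} P. G\'acs, Reliable cellular automata with self-organization, J. Stat. Phys. 103 (2001).
\bibitem{GPS} C. Garban, G. Pete, O. Schramm, The scaling limits of near-critical and dynamical percolation, J. Eur. Math. Soc. 20 (2018).
\bibitem{GPV} C. Gentry, C. Peikert, V. Vaiku\-nta\-nathan, Trapdoors for hard lattices and new cryptographic constructions, STOC 2008.
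\bibitem{Gi} J. Ginibre, General formulation of Griffiths' inequalities, Comm. Math. Phys. 16 (1970).
\bibitem{Gr} P. Grassberger, Conductivity exponent and backbone dimension in 2-d percolation, Physica A 262 (1999).
\bibitem{HL} A.B. Harris, T.C. Lubensky, Diluted continuous spin models near the percolation threshold, J. Phys. A 17 (1984).
\bibitem{HW} P. Hartman, G.S. Watson, ``Normal'' distribution functions on spheres and the modified Bessel functions, Ann. Probab. 2 (1974).
\bibitem{K} H. Kesten, Scaling relations for 2D-percolation, Comm. Math. Phys. 109 (1987).
\bibitem{LSW} G.F. Lawler, O. Schramm, W. Werner, One-arm exponent for critical 2D percolation, Electron. J. Probab. 7 (2002).
\bibitem{Li} E.H. Lieb, A refinement of Simon's correlation inequality, Comm. Math. Phys. 77 (1980).
\bibitem{LSS} T.M. Liggett, R.H. Schonmann, A.M. Stacey, Domination by product measures, Ann. Probab. 25 (1997).
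\bibitem{LP} R. Lyons, Y. Peres, {\em Probability on Trees and Networks}, Cambridge University Press (2016).
\bibitem{MS} O.A. McBryan, T. Spencer, On the decay of correlations in $SO(n)$-symmetric ferromagnets, Comm. Math. Phys. 53 (1977).
\bibitem{N} P. Nolin, Near-critical percolation in two dimensions, Electron. J. Probab. 13 (2008).
\bibitem{Ri} V. Rivasseau, Lieb's correlation inequality for plane rotors, Comm. Math. Phys. 77 (1980).
\bibitem{SW} S. Smirnov, W. Werner, Critical exponents for two-dimensional percolation, Math. Res. Lett. 8 (2001).
\end{thebibliography}

\end{document}
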